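\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\p{\partial}
\def\K{\mathcal K}
\def\X{\mathcal X}
\def\Im{\operatorname{Im}}

\title[Stratified media and one passive measurement]{One passive measurement determines a spherically stratified medium among all media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the simultaneous recovery of the sound speed and the initial pressure in photo-acoustic tomography in dimensions $d\ge2$. We show that one passive boundary measurement distinguishes a spherically stratified medium from \emph{every} other smooth medium, with no assumption of symmetry, monotonicity, analyticity or non-trapping on the competitor. In even dimensions this holds for every radial speed $c$ for which $c^{-2}-1$ has nonzero mean, and for every nonzero nonnegative source. In three dimensions it holds for every such source under a condition on the resonances of the radial speed, which is satisfied on a residual set. In all dimensions, a nonzero signal that is the same at every detector forces the speed and the source to be radial and determines both. The proofs combine a symmetry theorem for the interior problem, an isometry between the two wave fields, and a complex analytic separation of the radial mode from the other angular modes.
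\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In photo-acoustic and thermo-acoustic tomography, a pulse of radiation creates an unknown pressure distribution $f$ inside a body. The resulting wave solves
\begin{equation}\label{wave}
\begin{cases}
\p_t^2u-c^2(x)\Delta u=0 & \text{on }\R\times\R^d,\\
u(0,x)=f(x),\quad \p_tu(0,x)=0 & \text{on }\R^d,
\end{cases}
\end{equation}
and it is recorded on a surface surrounding the body. The sound speed $c$ is usually unknown as well. Whether this one recording determines both $c$ and $f$ is a long-standing open question.

When $f$ is known and suitably non-degenerate, $c$ can be recovered under a convexity condition \cite{SU13a}. When both are unknown, the linearized problem is unstable \cite{SU13b}, and the known uniqueness theorems constrain both of the pairs being compared. The two speeds are assumed to be constant \cite{LU15}, ordered or to have a harmonic difference of squared slownesses \cite{KM20}, to obey a monotonicity condition \cite{KU25}, or to be piecewise constant \cite{KL25}. In \cite{Mor26} the source is tied to the speed by a known law. The result closest to ours is that of Finch and Hickmann \cite{FH13}, who treat odd dimensions and assume that \emph{both} speeds are radial and non-trapping. For potentials on compact manifolds, multidimensional results are obtained in \cite{FKr25} under spectral non-degeneracy conditions on the initial data.

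In one dimension, Feizmohammadi \cite{Fei25} proved uniqueness on the half-line for every nonzero compactly supported source. On an interval, he replaced spectral conditions on the source by a support condition, using the fact that a function with small support can be orthogonal to only a small fraction of the eigenfunctions. This was developed further in \cite{FKi25}, whose authors note that such complex analytic results may not be available in higher dimensions.

We prove results of this kind in higher dimensions when one of the two speeds is radial. The second pair is arbitrary, and the source of the first pair need have no symmetry. The problem is therefore not one-dimensional: the competing medium couples all the spherical harmonics, so the data cannot simply be split into angular modes.

\subsection{Inverse problem for spherically symmetric signals}
Let $d\ge2$ and $\Omega=\{x\in\R^d:|x|<R\}$. A speed $c$ is \emph{admissible} if $c\in C^\infty(\R^d)$, $c>0$ and $c=1$ outside $\Omega$. A pair $(c,f)$ is admissible if, in addition, $f\in C_c^\infty(\Omega)$ is real-valued. The passive measurement is
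\[
\Lambda(c,f)=u|_{\R_+\times\p\Omega},
\]
where $u$ solves \eqref{wave}. The hypothesis of our first theorem can be read off from the data.

\begin{theorem}\label{thm1}
Let $(c_1,f_1)$ be admissible with $f_1\not\equiv0$, and suppose that $\Lambda(c_1,f_1)$ depends only on $t$. Then $c_1$ and $f_1$ are radial. Moreover, for every admissible pair $(c_2,f_2)$,
\[
\Lambda(c_1,f_1)=\Lambda(c_2,f_2)\implies (c_1,f_1)=(c_2,f_2).
\]
\end{theorem}

In particular, every radial pair with a nonzero source is determined among all admissible pairs.

\subsection{Inverse problem for general sources in a stratified medium}
Let $\bar f(r)$ denote the mean of $f$ over the sphere $|x|=r$. We will assume that $\bar f\not\equiv0$. This holds for every nonzero $f\ge0$, hence for every physical initial pressure.

For a radial speed $c$ in $\R^3$, we call $k\in\C\setminus\{0\}$ a \emph{resonance of degree $\ell$} if $\Delta v+k^2c^{-2}v=0$ has a nonzero solution of the form $v=g(|x|)S(x/|x|)$, where $S$ is a spherical harmonic of degree $\ell$ and $g(r)$ is a multiple of the outgoing spherical Hankel function $h^{(1)}_\ell(kr)$ for $r\ge R$.

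\begin{theorem}\label{thm2}
Let $(c_1,f_1)$ be admissible, with $c_1$ radial and $\bar f_1\not\equiv0$. Assume one of the following.
\begin{enumerate}
\item[(a)] The dimension $d$ is even and $\int_\Omega(c_1^{-2}-1)\,dx\ne0$.
\item[(b)] The dimension is $d=3$, no resonance of $c_1$ of degree $0$ is also a resonance of positive degree, and
\begin{equation}\label{supp}
\tau(b)+\tau(R)<2\tau(a).
\end{equation}
Here $\tau(r)=\int_0^rc_1(s)^{-1}ds$, $a=\max\operatorname{supp}(c_1-1)$ and $b=\max\operatorname{supp}\bar f_1$, all functions being viewed as functions of $r$.
\end{enumerate}
Then, for every admissible pair $(c_2,f_2)$,
\[
\Lambda(c_1,f_1)=\Lambda(c_2,f_2)\implies (c_1,f_1)=(c_2,f_2).
\]
There is a residual set of admissible radial speeds in $\R^3$, in the $C^\infty$ topology, for which \textup{(b)} holds for every source $f_1$ with $\bar f_1\not\equiv0$.
\end{theorem}

The homogeneous medium has neither phase shifts nor resonances, and it is excluded from Theorem~\ref{thm2}. Theorem~\ref{thm1} covers it for radial sources. For other sources, a second illumination is enough.

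\begin{theorem}\label{thm3}
Let $f,g\in C_c^\infty(\Omega)$ be real-valued, with nonzero integrals and different centres of mass. If $(c,\tilde f)$ and $(c,\tilde g)$ are admissible, $\Lambda(c,\tilde f)=\Lambda(1,f)$ and $\Lambda(c,\tilde g)=\Lambda(1,g)$, then $c=1$, $\tilde f=f$ and $\tilde g=g$.
\end{theorem}

\begin{remark}
The three theorems also hold for the heat flow $\p_tp=c^2\Delta p$, $p(0)=f$, observed on $\p\Omega$ at a set of times with a positive accumulation point. Indeed, $p$ is analytic in $t>0$ and
$p(t,x)=(\pi t)^{-1/2}\int_0^\infty e^{-s^2/4t}u(s,x)\,ds$.
The heat data therefore determine $\Lambda(c,f)$, by injectivity of the Laplace transform.
\end{remark}

\begin{remark}
We do not settle the general problem. The case in which neither speed is radial remains open, and so does the case of the homogeneous medium with one non-radial source.
\end{remark}

\begin{remark}
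Proposition~\ref{sym} below uses the projection argument of the boundary control method \cite{Bel87,KKL01}, here with controls that depend on time only. It is related to a theorem of Savo \cite{Sav18}, who showed that a real-analytic manifold with spatially constant boundary heat flux is an isoparametric tube; see also \cite{CMS21} for two-phase conductors. Lemma~\ref{iso} is a passive version of Blagoveshchenskii's identity \cite{Bla71}. The count of zeros in Lemma~\ref{odd} follows the idea of \cite{Fei25}, with resonances in place of eigenvalues.
\end{remark}

\section{Proof of Theorem~\ref{thm1}}

For an admissible speed $c$, write $n=c^{-2}$ and $P=-c^2\Delta$. Inner products $\langle\cdot,\cdot\rangle$ and norms $\|\cdot\|$ are those of $L^2(\Omega,n\,dx)$. Let $\delta(x)$ be the distance from $x\in\Omega$ to $\p\Omega$ in the metric $n\,dx^2$, and put $\Omega_T=\{x\in\Omega:\delta(x)<T\}$.

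Off the cut locus of the boundary, which is a closed null set, $\delta$ is smooth and $|\nabla\delta|=1/c$. In particular the level sets of $\delta$ are null. The set $\Omega_T$ is connected, because each of its points is joined within it to a collar of $\p\Omega$ by a minimizing geodesic.

We use two standard results. The first is Tataru's unique continuation theorem, in the following global form.

\begin{theorem}[\cite{Tat95,KKL01}]\label{uc}
Let $w\in H^1_{\rm loc}((-T,T)\times\R^d)$ solve $\p_t^2w+Pw=0$ and vanish for $x\notin\Omega$. Then $w(t,x)=0$ for $x\in\Omega$ with $|t|+\delta(x)<T$.
\end{theorem}

The second is the limiting absorption principle \cite{Vai89}. The operator $P$ is self-adjoint on $L^2(\R^d,n\,dx)$ and has purely absolutely continuous spectrum. For $f\in C_c^\infty(\Omega)$ and $k>0$, the limit
\[
v_f(k)=\lim_{\epsilon\downarrow0}\big[(P-k^2-i\epsilon)^{-1}-(P-k^2+i\epsilon)^{-1}\big]f
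\]
exists in $H^2_{\rm loc}$, is continuous in $k$, and solves $Pv=k^2v$. Neither result requires a non-trapping condition.

\begin{lemma}\label{ext}
Suppose that $\Lambda(c_1,f_1)=\Lambda(c_2,f_2)$. Then, outside $\Omega$, we have $u_1(t)=u_2(t)$ for all $t\in\R$ and $v_{f_1}(k)=v_{f_2}(k)$ for all $k>0$. If also $c_1=c_2$, then $f_1=f_2$.
\end{lemma}

\begin{proof}
The difference $u_1-u_2$ is even in $t$ and solves the exterior Dirichlet problem with zero data, so it vanishes outside $\Omega$. Since $\int_0^\infty e^{-st}u_j\,dt=s(P_j+s^2)^{-1}f_j$, the functions $(P_j-z)^{-1}f_j$ agree outside $\Omega$ for $z<0$. By analyticity they agree there for all $z\notin[0,\infty)$, which gives the second claim. The last claim is Theorem~\ref{uc} applied to $u_1-u_2$.
\end{proof}

Let $P_D$ be the Dirichlet realization of $P$ in $\Omega$. For $z$ outside its spectrum,
\[
V_z=1+z(P_D-z)^{-1}1
\]
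is the solution of $PV=zV$ in $\Omega$ with $V=1$ on $\p\Omega$.

\begin{proposition}\label{sym}
Let $c$ be admissible. Suppose that $\p_rV_z$ is equal to a constant $M(z)$ on $\p\Omega$ for all $z$ in some open interval. Then $c$ is radial. Two speeds that have this property with the same function $M$ on a common interval are equal.
\end{proposition}

\begin{proof}
Let $\lambda_j$ be the distinct eigenvalues of $P_D$, and let $e_j$ be the projection of the function $1$ onto the $j$th eigenspace. The map $z\mapsto(P_D-z)^{-1}1$ is meromorphic with values in $H^2(\Omega)$, and its residues are the $-e_j$. Hence $\p_re_j$ is constant on $\p\Omega$ for each $j$.

Let $\K$ be the closed span of the $e_j$. It contains $1$ and reduces $P_D$. If $y\in\K$ lies in the domain of $P_D$, its expansion in the $e_j$ converges in $H^2(\Omega)$. Thus $\p_ry$ is constant on $\p\Omega$, and Green's formula gives
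\begin{equation}\label{flux}
\p_ry|_{\p\Omega}=-\frac{\langle P_Dy,1\rangle}{|\p\Omega|}.
\end{equation}

\emph{Step 1: $\K$ is invariant under multiplication by $1_{\Omega_T}$.} Define
\[
E_T=\overline{\operatorname{span}}\,\{1-\cos(t\sqrt{P_D})1:\ 0<t<T\}\subset\K.
\]
By finite speed of propagation, the elements of $E_T$ vanish on $\{\delta>T\}$.

Now let $y\in\K$ be orthogonal to $E_T$, and put $w(t)=P_D^{-1}(1-\cos(t\sqrt{P_D}))y$. Then $w(t)\in\K$ and $\p_t^2w+Pw=y$. By \eqref{flux} and the orthogonality, $\p_rw=0$ on $(-T,T)\times\p\Omega$. So $\p_tw$, extended by zero outside $\Omega$, satisfies the hypotheses of Theorem~\ref{uc}. It follows that $y=\p_t^2w(0)$ vanishes on $\Omega_T$.

Splitting an arbitrary $y\in\K$ along $\K=E_T\oplus(\K\ominus E_T)$, we conclude that
\begin{equation}\label{proj}
\text{the orthogonal projection of $y\in\K$ onto $E_T$ is }1_{\Omega_T}\,y.
\end{equation}

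\emph{Step 2: $\K$ consists of the functions of $\delta$.} Let $G$ be the Dirichlet Green function of $-\Delta$ in $\Omega$ with pole at $0$. We first note that
\begin{equation}\label{green}
y\in\K,\quad y=0\text{ on }\Omega_T\quad\implies\quad P_D^{-1}y=\langle y,1\rangle\,G\ \text{ on }\Omega_T\setminus\{0\}.
\end{equation}
Indeed, both sides are harmonic on this connected set, and they have the same Cauchy data on $\p\Omega$ by \eqref{flux}.

Let $\K_0$ be the space of $L^2$ functions of the form $F\circ\delta$. It is the closed span of the $1_{\Omega_T}$, so $\K_0\subset\K$ by \eqref{proj}. Suppose that $y\in\K$ is orthogonal to $\K_0$. Take $0=T_0<\dots<T_N$ with $T_N>\max\delta$, and set
\[
L_i=\{T_{i-1}\le\delta<T_i\},\qquad y_i=1_{L_i}y.
\]
Then $y_i\in\K$ and $\langle y_i,1\rangle=0$. By \eqref{green}, $P_D^{-1}y_i$ vanishes on $\Omega_{T_{i-1}}$. Therefore $\langle P_D^{-1}y_i,y_j\rangle=0$ for $j<i$, and by symmetry for all $j\neq i$.

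Choose $p<2$ such that $H_0^1(\Omega)\subset L^{p'}(\Omega)$. By H\"older's inequality,
\[
\langle P_D^{-1}y,y\rangle=\sum_i\langle P_D^{-1}y_i,y_i\rangle\le C\sum_i\|y_i\|_{L^p}^2\le C\max_i|L_i|^{2/p-1}\,\|y\|^2.
\]
The right-hand side tends to zero as the partition is refined. Thus $y=0$, and $\K=\K_0$.

\emph{Step 3: $c$ is radial.} Let $T<\max\delta$ and $y=1_{\{\delta>T\}}$. Then $\langle y,1\rangle>0$ and $P_D^{-1}y\in\K_0$. By \eqref{green}, $G$ agrees almost everywhere on $\Omega_T$ with a function of $\delta$. Off the cut locus we may use $\delta$ as a local coordinate, and we find that $\nabla G$ is parallel to $\nabla\delta$ there. Since $\nabla G$ is radial and nonzero, and $T$ is arbitrary, $\nabla\delta$ is radial almost everywhere in $\Omega$. So the Lipschitz function $\delta$ is radial, and hence so is $c=1/|\nabla\delta|$.

\emph{Step 4: $M$ determines $c$.} By Green's formula,
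\[
|\p\Omega|\,M(z)=-z\langle V_z,1\rangle=-z\sum_j\frac{\lambda_j\|e_j\|^2}{\lambda_j-z}.
\]
So $M$ determines the pairs $(\lambda_j,\|e_j\|)$ with $e_j\neq0$. These determine the triple $(\K,P_D|_\K,1)$ up to unitary equivalence, and hence the norm of the projection of $1$ onto $E_T$. By \eqref{proj}, $M$ therefore determines
\[
\mathcal V(T)=\int_{\Omega_T}n\,dx.
\]
For $T<\max\delta$, let $r(T)$ be the radius of the sphere $\{\delta=T\}$. Then $r'=-c(r)$ and $\mathcal V'=|\mathbb S^{d-1}|\,r^{d-1}/c(r)$, so that
\[
r'(T)=-\frac{|\mathbb S^{d-1}|\,r(T)^{d-1}}{\mathcal V'(T)},\qquad r(0)=R.
\]
This equation determines $r(T)$, and then $c(r(T))=-r'(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For every rotation $Q$, the pair $(c_1\circ Q,f_1\circ Q)$ has the same data as $(c_1,f_1)$. By Lemma~\ref{ext}, $v_{f_1}(k)$ is radial outside $\Omega$.

Since $f_1\ne0$, Stone's formula shows that $\langle v_{f_1}(k),f_1\rangle\ne0$ on some open interval of $k$. Shrink this interval so that $k^2$ avoids the Dirichlet eigenvalues of both media. Then $v_{f_1}(k)$ is a nonzero multiple of $V_{k^2}$ in $\Omega$, and its normal derivative is constant on $\p\Omega$. Proposition~\ref{sym} shows that $c_1$ is radial. The last part of Lemma~\ref{ext} then gives $f_1\circ Q=f_1$.

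If $(c_2,f_2)$ has the same data, then $v_{f_2}(k)$ and $v_{f_1}(k)$ have the same Cauchy data on $\p\Omega$. So $c_2$ satisfies the hypothesis of Proposition~\ref{sym} with the same $M$. Hence $c_1=c_2$, and $f_1=f_2$ by Lemma~\ref{ext}.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

In this section $c_1$ is radial and $\Lambda(c_1,f_1)=\Lambda(c_2,f_2)$. We will approximate the radial solutions in the first medium by linear combinations of the snapshots $u_1(t)$. The first lemma shows that the same combinations of the $u_2(t)$ then converge in the second medium.

\begin{lemma}\label{iso}
For all $t,s\in\R$,
\[
\int_\Omega n_1\,u_1(t)\,u_1(s)\,dx=\int_\Omega n_2\,u_2(t)\,u_2(s)\,dx.
\]
\end{lemma}

\begin{proof}
Call the two sides $I_1(t,s)$ and $I_2(t,s)$, and put $\gamma_j(t)=I_j(t,0)$. Since $u_j(t)=\cos(t\sqrt{P_j})f_j$ and $f_j$ is supported in $\Omega$,
\[
\int_{\R^d}n_j\,u_j(t)\,u_j(s)\,dx=\tfrac12\big(\gamma_j(t+s)+\gamma_j(t-s)\big).
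\]
By Lemma~\ref{ext}, the exterior of $\Omega$ contributes equally for $j=1,2$. With $\gamma=\gamma_1-\gamma_2$ we get
\[
I_1(t,s)-I_2(t,s)=\tfrac12\big(\gamma(t+s)+\gamma(t-s)\big).
\]
By absolute continuity of the spectrum, $u_j(t)\to0$ weakly as $t\to\infty$. Since $u_j(t)$ is bounded in $H^1$, it tends to zero in $L^2(\Omega)$. Letting $s\to\infty$ with $t-s$ fixed gives $\gamma\equiv0$, and the lemma follows.
\end{proof}

For $\ell\ge0$ put $\nu=\nu_\ell=\ell+d/2-1$. Let $\varphi_\ell(z,r)$ be the solution of
\[
(r\varphi')'+\Big(z\,n_1(r)\,r-\frac{\nu^2}{r}\Big)\varphi=0,\qquad r^{-\nu}\varphi\to1\ \text{ as }r\to0.
\]
It is entire in $z$. Let $\{S_{\ell m}\}_m$ be a real orthonormal basis of the spherical harmonics of degree $\ell$. The functions
\[
\Phi_{\ell m}(z,x)=|x|^{1-d/2}\varphi_\ell(z,|x|)\,S_{\ell m}(x/|x|)
\]
solve $P_1\Phi=z\Phi$. We write $\Phi_0(z)$ for the radial one. Finally, let
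\[
\X=\overline{\operatorname{span}}\,\{(u_1(t),P_1u_1(t))|_\Omega:t\in\R\}\subset L^2(\Omega,n_1dx)^2.
\]

\begin{lemma}\label{red}
If $(\Phi_0(z),z\Phi_0(z))\in\X$ for all $z<0$, then $c_1=c_2$.
\end{lemma}

\begin{proof}
Fix $z<0$. Choose finite sums $y_i=\sum_q\alpha_{iq}u_1(t_{iq})$ such that $y_i\to\Phi_0(z)$ and $P_1y_i\to z\Phi_0(z)$ in $L^2(\Omega)$. Put $\tilde y_i=\sum_q\alpha_{iq}u_2(t_{iq})$.

We have $P_ju_j=-\p_t^2u_j$, and the identity of Lemma~\ref{iso} may be differentiated in $t$ and $s$. So, with the norm of the corresponding medium on each side,
\[
\|\tilde y_i-\tilde y_{i'}\|=\|y_i-y_{i'}\|,\qquad\|(P_2-z)\tilde y_i\|=\|(P_1-z)y_i\|\to0.
\]
Thus $\tilde y_i$ converges in $L^2(\Omega)$ to a solution $\tilde\Phi$ of $P_2\tilde\Phi=z\tilde\Phi$.

The functions $\tilde y_i-y_i$ are smooth on $\R^d$ and vanish outside $\Omega$. They converge in $L^2(\R^d)$ together with their Laplacians, and hence in $H^2(\R^d)$. Therefore $\tilde\Phi$ has the same Cauchy data on $\p\Omega$ as $\Phi_0(z)$. These data are constant, and the Dirichlet value is nonzero because $z<0$. Both speeds thus satisfy the hypothesis of Proposition~\ref{sym} on $(-\infty,0)$ with the same $M$.
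\end{proof}

From here on only the first medium is involved, and we drop the index $1$. Fix $(\psi,\eta)\in\X^\perp$ and define the entire functions
\[
N_\ell(z)=\sum_m\hat f_{\ell m}(z)\big(\hat\psi_{\ell m}(z)+z\hat\eta_{\ell m}(z)\big),\qquad \hat g_{\ell m}(z)=\int_\Omega n\,g\,\Phi_{\ell m}(z)\,dx.
\]
Our aim is to prove that $N_0\equiv0$.

With $z=k^2$, define $A_\ell(k)$ and $B_\ell(k)$ by
\[
\varphi_\ell(k^2,r)=A_\ell(k)J_\nu(kr)+B_\ell(k)Y_\nu(kr),\qquad r\ge R.
\]
In terms of the Wronskian $W(g,h)=r(gh'-g'h)$, evaluated at $r=R$,
\begin{equation}\label{AB}
A_\ell=\frac\pi2W\big(\varphi_\ell,Y_\nu(k\,\cdot)\big),\qquad B_\ell=\frac\pi2W\big(J_\nu(k\,\cdot),\varphi_\ell\big).
\end{equation}
These functions are holomorphic on the logarithmic cover of $\C\setminus\{0\}$. For $k>0$ they are real and do not both vanish. The properties of Bessel functions used below can be found in \cite{Wat44}.

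\begin{lemma}\label{sum}
The series
\[
\Sigma(k)=\sum_{\ell\ge0}\frac{N_\ell(k^2)}{A_\ell(k)^2+B_\ell(k)^2}
\]
has, on each compact subset of the logarithmic cover, a tail with holomorphic terms that converges absolutely and uniformly. Its sum vanishes identically.
\end{lemma}

\begin{proof}
For $\nu>0$ we have the Volterra equation
\[
\varphi_\ell(r)=r^\nu-\frac z{2\nu}\int_0^r\big[(r/s)^\nu-(s/r)^\nu\big]\,n(s)\,\varphi_\ell(s)\,s\,ds.
\]
It gives $\varphi_\ell=r^\nu(1+O(1/\nu))$ and $r\varphi_\ell'=\nu r^\nu(1+O(1/\nu))$, uniformly for $r\le R$ and bounded $z$. By Bessel's inequality, $|N_\ell(z)|\le CR^{2\nu}$ for bounded $z$. Next, as $\nu\to\infty$,
\[
J_\nu(kR)\sim\frac{(kR/2)^\nu}{\Gamma(\nu+1)},\qquad Y_\nu(kR)\sim-\frac{\Gamma(\nu)}{\pi}\Big(\frac2{kR}\Big)^\nu,
\]
locally uniformly in $k$, and these relations may be differentiated in $R$. By \eqref{AB}, $A_\ell\sim\Gamma(\nu+1)(2/k)^\nu$ and $B_\ell/A_\ell\to0$. This proves the first claim, so $\Sigma$ is meromorphic.

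On each angular mode, the eigenfunction expansion of $P$ has spectral measure $(A_\ell^2+B_\ell^2)^{-1}k\,dk$. Since $(\psi,\eta)\perp\X$,
\[
0=\langle u(t),\psi\rangle+\langle Pu(t),\eta\rangle=\int_0^\infty\cos(tk)\,\Sigma(k)\,k\,dk\qquad\text{for all }t\in\R.
\]
The function $k\Sigma(k)$ is integrable by the Cauchy--Schwarz inequality, because $f$, $Pf$, $\psi$ and $\eta$ are in $L^2$. Hence $\Sigma=0$ on $(0,\infty)$, and therefore everywhere.
\end{proof}

In even dimensions, the radial mode can be separated from the others by winding around the branch point $k=0$.

\begin{lemma}\label{even}
Under assumption \textup{(a)}, $N_0\equiv0$.
\end{lemma}

\begin{proof}
The orders $\nu$ are now integers. For integers $j$,
\[
J_\nu(e^{i\pi j}x)=(-1)^{j\nu}J_\nu(x),\qquad Y_\nu(e^{i\pi j}x)=(-1)^{j\nu}\big(Y_\nu(x)+2ijJ_\nu(x)\big).
\]
By \eqref{AB}, replacing $k$ by $e^{i\pi j}k$ replaces $(A_\ell,B_\ell)$ by $\pm(A_\ell-2ijB_\ell,B_\ell)$, and it leaves $N_\ell(k^2)$ unchanged. Fix $k>0$ and define
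\[
H(w)=\sum_{\ell\ge0}\frac{N_\ell}{(A_\ell-wB_\ell)^2+B_\ell^2},\qquad\Im w>1.
\]
Since $A_\ell$ and $B_\ell$ are real, $|A_\ell-wB_\ell\pm iB_\ell|\ge(\Im w\mp1)|B_\ell|$. Consequently
\begin{equation}\label{dom}
\left|\frac{A_\ell^2+B_\ell^2}{(A_\ell-wB_\ell)^2+B_\ell^2}\right|\le(1+|w|)\Big(1+\frac{|w|}{\Im w-1}\Big).
\end{equation}
So $H$ is holomorphic, and $H(w)/w^2$ is bounded for $\Im w\ge2$. By Lemma~\ref{sum}, $H(2ij)=\Sigma(e^{i\pi j}k)=0$ for all $j\ge1$. These zeros violate the Blaschke condition, and hence $H\equiv0$.

Next we compare the modes as $k\downarrow0$. Differentiating the Wronskian in \eqref{AB} gives
\[
B_\ell=-\frac\pi2k^2\int_0^R(n-1)\,J_\nu(kr)\,\varphi_\ell\,r\,dr.
\]
Also $A_\ell\sim\Gamma(\nu+1)(2/k)^\nu$ as $k\downarrow0$. Thus, with constants $\kappa_\nu>0$,
\[
\frac{B_\ell}{A_\ell}=-\kappa_\nu\,k^{2\nu+2}\Big(\int_0^R(n-1)\,r^{2\nu+1}dr+o(1)\Big).
\]
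For $\ell=0$ we have $2\nu+1=d-1$, so the integral is nonzero by (a). For $\ell\ge1$ the quotient is of higher order in $k$. It follows that none of the real-analytic functions $B_0$ and $A_\ell B_0-A_0B_\ell$, $\ell\ge1$, vanishes identically. Hence all of them are nonzero for every $k>0$ outside a countable set.

Take such a $k$, and let $w=A_0/B_0+i(1+\epsilon)$. As $\epsilon\downarrow0$, each term of $\epsilon H(w)$ with $\ell\ge1$ tends to zero, and the term with $\ell=0$ tends to $-N_0/(2B_0^2)$. By \eqref{dom}, dominated convergence applies. Thus $N_0(k^2)=0$ for all but countably many $k>0$, and so $N_0\equiv0$.
\end{proof}

In three dimensions there is no branch point, and we use the poles of the series instead. We need the following theorem on the density of resonances.

\begin{theorem}[\cite{Zwo87,Kor04}]\label{res}
Let $q\in L^1(0,\infty)$ be real-valued with $\sup\operatorname{supp}q=L\in(0,\infty)$. Let $\chi$ solve $-\chi''+q\chi=k^2\chi$ with $\chi(0)=0$ and $\chi'(0)=1$. Then the entire function $k\mapsto\chi'(L)-ik\chi(L)$ has $2L\rho/\pi+o(\rho)$ zeros in the disc $|k|\le\rho$, counted with multiplicity.
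\end{theorem}

For $d=3$ the orders $\nu$ are half-integers, and
\[
F_\ell(k)=\frac{(k/2)^\nu}{\Gamma(\nu+1)}\big(A_\ell(k)+iB_\ell(k)\big)
\]
is entire, with $F_\ell(0)=1$ and $F_\ell(-k)=\overline{F_\ell(k)}$ for real $k$. Its zeros are the resonances of degree $\ell$. They lie in $\Im k<0$. Indeed, $A_\ell$ and $B_\ell$ do not both vanish for $k>0$, and a zero with $\Im k>0$ would give an eigenvalue of $P$ outside $[0,\infty)$.

\begin{lemma}\label{odd}
Under assumption \textup{(b)}, $N_0\equiv0$.
\end{lemma}

\begin{proof}
Lemma~\ref{sum} now reads
\[
\sum_{\ell\ge0}\frac{(k/2)^{2\nu}}{\Gamma(\nu+1)^2}\,\frac{N_\ell(k^2)}{F_\ell(k)F_\ell(-k)}=0,\qquad k\in\C\setminus\{0\}.
\]
Let $F_0(k_0)=0$. For $\ell\ge1$ we have $F_\ell(k_0)\ne0$ by (b), and $F_\ell(-k_0)\ne0$ because $\Im(-k_0)>0$. So the sum over $\ell\ge1$ is holomorphic near $\pm k_0$, and the term with $\ell=0$ must be too. Thus $N_0(k^2)$ vanishes at every zero of $F_0(k)F_0(-k)$, with at least the same multiplicity.

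The function $\phi=r^{1/2}\varphi_0$ solves $\phi''+k^2n\phi=0$ with $\phi(0)=0$ and $\phi'(0)=1$, and
\[
F_0(k)=e^{ika}\big(\phi'(a)-ik\phi(a)\big).
\]
In the variable $s=\tau(r)$, the function $n^{1/4}\phi$ is a fixed nonzero multiple of the function $\chi$ of Theorem~\ref{res}, with the smooth potential $q=n^{-1/4}\p_s^2(n^{1/4})$. This potential vanishes for $s\ge\tau(a)$. If it vanished on a larger half-line, then $n^{1/4}$ would be affine in $s$ there, hence equal to $1$, contrary to the definition of $a$. So Theorem~\ref{res} applies with $L=\tau(a)$. It follows that $N_0(k^2)$ has at least $4\tau(a)\rho/\pi+o(\rho)$ zeros in $|k|\le\rho$.

On the other hand, the standard bound for $\chi$ gives $|\phi(r)|\le Ce^{\tau(r)|\Im k|}$ for $r\le R$. Since $\bar f$ vanishes for $r\ge b$,
\[
|N_0(k^2)|\le C(1+|k|^2)\,e^{(\tau(b)+\tau(R))|\Im k|}.
\]
If $N_0\not\equiv0$, Jensen's formula on the circle $|k|=\rho$ yields
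\[
\frac{4\tau(a)}{\pi}\rho+o(\rho)\le\frac{2(\tau(b)+\tau(R))}{\pi}\rho+O(\log\rho).
\]
This contradicts \eqref{supp}.
\end{proof}

\begin{lemma}\label{gen}
In $\R^3$, a residual set of admissible radial speeds satisfies $a=R$ and has no resonance of degree $0$ that is also a resonance of positive degree.
\end{lemma}

\begin{proof}
For each $j$, the condition that $c\not\equiv1$ on $R-1/j<r<R$ is open and dense. Together these conditions give $a=R$. For fixed $\ell\ge1$ and $K>0$, the condition that $F_0$ and $F_\ell$ have no common zero in $|k|\le K$ is open. It remains to show that it is dense.

Replace $n$ by $n+\theta p$, where $p\ge0$ is a nonzero smooth radial function supported in $\epsilon<r<2\epsilon$. The corresponding functions $F_j(k,\theta)$ are entire in $(k,\theta)$. Let $k_0$ be one of the finitely many common zeros of $F_0(\cdot,0)$ and $F_\ell(\cdot,0)$ in $|k|\le K$.

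For $j\in\{0,\ell\}$, let $h$ be the solution of the unperturbed radial equation that equals $H^{(1)}_{\nu_j}(k_0r)$ for $r\ge R$. It is a nonzero multiple of $\varphi_j(k_0^2,\cdot)$. Its Wronskian with the perturbed regular solution $\varphi_j^\theta$ satisfies $W(\varphi_j^\theta,h)'=k_0^2\theta\,p\,r\,\varphi^\theta_jh$, and its value at $r=R$ is a fixed nonzero multiple of $F_j(k_0,\theta)$. Hence
\[
\p_\theta F_j(k_0,0)=C_j\int_0^Rp(r)\,\varphi_j(k_0^2,r)^2\,r\,dr,
\]
with $C_j\ne0$ independent of $p$. Since $\varphi_j\sim r^{\nu_j}$ at the origin, both derivatives are nonzero for small $\epsilon$, and $\p_\theta F_\ell/\p_\theta F_0=O(\epsilon^{2\ell})$.

Write $F_j(k,0)\sim\beta_j(k-k_0)^{m_j}$ with $\beta_j\ne0$. Near $(k_0,0)$, the zero set of $F_j$ is a graph
\[
\theta=\Theta_j(k)\sim-\frac{\beta_j}{\p_\theta F_j(k_0,0)}(k-k_0)^{m_j}.
\]
The $\beta_j$ do not depend on $p$, so $\Theta_0\not\equiv\Theta_\ell$ once $\epsilon$ is small. Thus $(k_0,0)$ is an isolated common zero of $F_0$ and $F_\ell$. One $\epsilon$ works for all the points $k_0$. By compactness, there is no common zero in $|k|\le K$ for small $\theta\ne0$.
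\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $(\psi,\eta)\in\X^\perp$. By Lemma~\ref{even} or Lemma~\ref{odd},
\[
N_0(z)=\hat f_0(z)\big(\hat\psi_0(z)+z\hat\eta_0(z)\big)\equiv0,
\]
where the index $0$ refers to the radial mode. Since $\bar f_1\not\equiv0$, the entire function $\hat f_0$ is not identically zero. Hence $\hat\psi_0(z)+z\hat\eta_0(z)=0$ for all $z$. For $z<0$ this says that $(\psi,\eta)$ is orthogonal to $(\Phi_0(z),z\Phi_0(z))$, so the latter pair belongs to $\X$. Lemma~\ref{red} gives $c_1=c_2$, and Lemma~\ref{ext} gives $f_1=f_2$.

Finally, if $a=R$, then \eqref{supp} holds for every source, because $b<R$. The last assertion of the theorem therefore follows from Lemma~\ref{gen}.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Normalize $\int f=\int g=1$, and put $q=c^{-2}-1$. In the homogeneous medium, $v_f(k)$ is a nonzero multiple of
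\[
\int_\Omega f(y)\,\mathcal J(k|x-y|)\,dy=1+zp_f(x)+O(z^2),\qquad z=k^2,
\]
where $\mathcal J(s)=\Gamma(d/2)(2/s)^{d/2-1}J_{d/2-1}(s)$ and
\[
p_f(x)=-\frac1{2d}\int_\Omega f(y)|x-y|^2dy.
\]
By Lemma~\ref{ext}, for small $z>0$ there is a solution $U_f(z)$ of $\Delta U+z(1+q)U=0$ in $\Omega$ with the same Cauchy data as this function. As the solution of a Dirichlet problem, $U_f$ is analytic at $z=0$. Comparing powers of $z$ gives
\[
U_f=1+z(p_f+w)+O(z^2),\qquad w\in H_0^2(\Omega),\quad\Delta w=-q.
\]
The same holds for $g$, with the same $w$. In particular, $\int qh\,dx=0$ for every harmonic polynomial $h$.

By Green's formula, $\int_\Omega qU_f\,\phi\,dx=0$ whenever $\phi$ is a smooth solution of $(\Delta+z)\phi=0$, and likewise for $U_g$. Let $e\neq0$ be the difference of the two centres of mass, so that $p_f-p_g=(x\cdot e)/d+\text{const}$. Test $U_f-U_g$ against $\phi=k^{-1}|e|\sin(kx\cdot e/|e|)$, divide by $z$, and let $z\to0$. This gives $\int q\,(x\cdot e)^2dx=0$. Every polynomial of degree at most two is a harmonic polynomial plus a multiple of $(x\cdot e)^2$, so $q$ is orthogonal to all of them.

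Now test $U_f$ against $\phi=\mathcal J(k|x|)=1-z|x|^2/(2d)+O(z^2)$. The coefficient of $z$ is
\[
0=\int_\Omega q\Big(p_f+w-\frac{|x|^2}{2d}\Big)dx=\int_\Omega qw\,dx=\int_\Omega|\nabla w|^2dx.
\]
Hence $w=0$ and $q=0$. The sources agree by Lemma~\ref{ext}.
\end{proof}

\end{document}
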